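\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{re}[tm]{Remark}
\numberwithin{equation}{section}
\newcommand{\qed}{~~\hbox{\rule{4pt}{8pt}}}
\newcommand{\R}{\mathbb R}
\newcommand{\FC}{{\cal FC}_{b}^{\infty}}
\newcommand{\Lbar}{\overline{\cal L}_{0}}
\newcommand{\Lip}{{\rm Lip}}

\begin{document}
\title{Strong uniqueness for Gibbs measures on a path space
via finite dimensional approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract}:
We give a short proof of two theorems of Albeverio, Kawabi and R\"ockner on Gibbs
measures on $C(\R,\R^{d})$ whose potential may grow exponentially and need not be
differentiable. The first states that the Dirichlet operator is $L^{p}$-unique for
every $p\geq 1$ and determines a unique diffusion. The second states that the
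associated SPDE has a unique strong solution for quasi-every initial datum.
Both are derived from one finite dimensional approximation of the drift, built
from Hermite functions and an orthogonal projection in a weighted $L^{2}$-space.
The proof of $L^{p}$-uniqueness uses no SPDE and no elliptic regularity, and the
strong solution is obtained without a Yamada--Watanabe theorem.
\vspace{2mm}\\
{\bf Mathematics Subject Classifications (2020):}~35R15, 47D07, 60H15, 60J46
\vspace{1mm}\\
{\bf Keywords:} Dirichlet operator, Gibbs measure, $L^{p}$-uniqueness,
Essential self-adjointness, Strong solution, Hermite functions, Kato's inequality.

\section{Introduction}

Stochastic quantization attaches to a Gibbs measure a diffusion for which that
measure is reversible. The generator of the diffusion is known explicitly only on
smooth cylinder functions, and one asks whether this information determines the
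semigroup in $L^{p}$. This is the $L^{p}$-uniqueness problem, which for $p=2$ is
the problem of essential self-adjointness; see Eberle \cite{Eb}.
For the $P(\phi)_{1}$-model on the whole line, the dynamics was constructed by
Iwata \cite{Iwa} and essential self-adjointness was proved by Kawabi--R\"ockner
\cite{KR}. Albeverio--Kawabi--R\"ockner \cite{AKR} then proved $L^{p}$-uniqueness
for a class of potentials containing the polynomial, exponential and trigonometric
interactions. They also showed that the corresponding SPDE, whose drift may be
discontinuous, has a unique strong solution.

The proof of $L^{p}$-uniqueness in \cite{AKR} follows Da Prato--R\"ockner
\cite{DR}. The drift is regularized twice, the regularized SPDE is solved, and its
resolvent is shown to map into the domain of the closed Dirichlet operator. The
last step rests on the domain theory of infinite dimensional Ornstein--Uhlenbeck
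operators and on the approximation results of \cite{KR}. Recent work in infinite
volume also goes through the semigroup of an SPDE: see Nagoji \cite{Na} for the
$\Phi^{4}_{2}$-model on the plane, and Bignamini--De Vecchi--Villanueva Mariz
\cite{BDV} for cores of cylinder functions for polynomially growing drifts on
the line.

Our first aim is to prove the $L^{p}$-uniqueness theorem of \cite{AKR} by a finite
dimensional argument. On a bounded interval one would project onto eigenfunctions
of the Laplacian $\Delta$. On the line there are two obstacles: $\Delta$ has no
square integrable eigenfunctions, and the nonlinear term is controlled only in a
weighted space $E$, where an unweighted projection need not preserve its
monotonicity. To remove the first obstacle we replace $\Delta$ by
$\Delta-\varepsilon^{2}x^{2}$, which leaves the spans of Hermite functions
invariant. The error $\varepsilon^{2}x^{2}w$ contains no derivative of $w$ and is
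small in $E$. To remove the second we use Hermite functions only as {\it test}
functions, and project orthogonally in $E$. The oscillator term is then reproduced
exactly, and the one-sided Lipschitz bound of the drift survives with the same
constant (Lemma \ref{Galerkin}). What remains is an elementary statement about an
SDE in Euclidean space with Lipschitz drift (Lemma \ref{finite}).

Our second aim is to obtain the strong solution from the same approximation.
As in \cite{AKR}, a weak solution is supplied by the general theory of Dirichlet
forms \cite{AR,MR}. Gronwall's inequality shows that it is the limit of our finite
dimensional SDEs driven by its own noise, so it is a function of that noise.
Pathwise uniqueness follows from Kato's inequality. We therefore need neither mild
solutions, nor the domain of the Laplacian in $E$ and of its adjoint, nor the
infinite dimensional Yamada--Watanabe theorem of Ondrej\'at \cite{On}, all of which
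are used in \cite{AKR}. The functional inequalities derived in \cite{AKR} as
applications are not discussed here.

Several ingredients are borrowed. Proving uniqueness from an approximate drift with
a one-sided bound goes back at least to Albeverio--Kondratiev--R\"ockner
\cite{AKoR}; see also Liskevich--R\"ockner \cite{LR}, Eberle \cite{Eb} and, for
Fokker--Planck equations, Bogachev--Da Prato--R\"ockner--Shaposhnikov \cite{BDRS}.
The weighted dissipativity estimate and the use of the Yosida approximation and of
ground state decay are as in \cite{KR,AKR}. Lemma \ref{finite} is a probabilistic
form of Friedrichs' commutator estimate \cite{Fr}, Lemma \ref{Kato} is a standard
use of the idea of Kato \cite{Ka}, and obtaining strong solutions as limits of
approximations is in the spirit of Gy\"ongy--Krylov \cite{GK}.
The contribution of this paper is the approximation in Lemma \ref{Galerkin} and
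the observation that it yields both theorems.

Section 2 fixes the setting and states the results. Section 3 contains the proofs.

\section{Framework and Results}

The setting is that of \cite{AKR}. Let $\chi\in C^{\infty}(\R,\R)$ be positive, even
and convex, with $\chi(x)=|x|$ for $|x|\geq 1$. Fix any $r>0$ and put
$\rho:=e^{-2r\chi}$. With $\Delta:=d^{2}/dx^{2}$, the bounds $|\chi'|\leq 1$ and
$0\leq\chi''\leq C$ give
\begin{equation}
\Delta\rho\leq 4r^{2}\rho,\qquad |\rho'|+|\Delta\rho|\leq C\rho .
\label{weight}
\end{equation}
We work with the Hilbert spaces
$$
E^{*}:=L^{2}(\R,\R^{d};\rho^{-1}dx)\ \subset\ H:=L^{2}(\R,\R^{d})\ \subset\
E:=L^{2}(\R,\R^{d};\rho\,dx).
$$
We write $\langle w,\varphi\rangle:=\int_{\R}(w(x),\varphi(x))\,dx$, so that
$(w,y)_{E}=\langle w,\rho y\rangle$, and we abbreviate
$C_{0}^{\infty}:=C_{0}^{\infty}(\R,\R^{d})$.

The potential $U:\R^{d}\to\R$ is subject to three conditions.
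\vspace{2mm}\\
{\bf (U1)}\quad $U(z)=\frac{K_{1}}{2}|z|^{2}+V(z)$, where $K_{1}\in\R$ and
$V:\R^{d}\to\R$ is convex.
\vspace{1mm}\\
{\bf (U2)}\quad $U(z)\geq K_{2}|z|^{\alpha}$ for large $|z|$, where $K_{2},\alpha>0$.
\vspace{1mm}\\
{\bf (U3)}\quad $|g(z)|\leq K_{3}\exp(K_{4}|z|^{\gamma})$, where $K_{3},K_{4}>0$ and
$0<\gamma<1+\frac{\alpha}{2}$.
\vspace{2mm}\\
Here $g(z):=K_{1}z+\partial_{0}V(z)$, and $\partial_{0}V(z)$ is the subgradient of
$V$ at $z$ of least norm. (In \cite{AKR}, $g$ is denoted by
$\widetilde{\nabla}U$.) Convexity of $V$ gives
\begin{equation}
(g(z)-g(z'),z-z')\geq K_{1}|z-z'|^{2},\qquad z,z'\in\R^{d}.
\label{monotone}
\end{equation}

Let $\lambda_{0}$ be the lowest eigenvalue of $-\frac12\Delta_{z}+U$ on
$L^{2}(\R^{d})$ and $\Omega>0$ its normalized ground state. The Gibbs measure $\mu$
is the probability measure on $C(\R,\R^{d})$ whose restriction to each interval
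$[-T,T]$ is
\begin{equation}
e^{2\lambda_{0}T}\,\Omega(w(-T))\,\Omega(w(T))
\exp\Big(-\int_{-T}^{T}U(w(x))\,dx\Big)\,{\cal W}_{T}(dw),
\label{Gibbs}
\end{equation}
where ${\cal W}_{T}$ is Wiener measure on $C([-T,T],\R^{d})$ with Lebesgue measure
as the distribution of $w(-T)$. Under $\mu$, each $w(x)$ has law $\Omega^{2}dz$.
Condition {\bf (U2)} implies the classical bound
$\Omega(z)\leq D_{1}\exp(-D_{2}|z|^{1+\alpha/2})$ with $D_{1},D_{2}>0$
(Carmona \cite{Ca}; Simon \cite[Corollary 25.13]{Si}). By {\bf (U3)}, the functions
$z$ and $g(z)$ therefore belong to $L^{p}(\Omega^{2}dz)$ for every $p<\infty$.

We denote by $\|\cdot\|_{p}$ the norm of both $L^{p}(\mu)$ and $L^{p}(\mu;E)$.
For a Borel map $h:\R^{d}\to\R^{d}$, let $h(w)$ be the function $x\mapsto h(w(x))$.
Minkowski's inequality in $L^{p/2}(\mu)$ gives
\begin{equation}
\big\|(1+x^{2})h(w)\big\|_{p}^{2}\leq
\|h\|_{L^{p}(\Omega^{2}dz)}^{2}\int_{\R}(1+x^{2})^{2}\rho(x)\,dx,\qquad p\geq 2.
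\label{moment}
\end{equation}
Thus $\mu$ can be viewed as a measure on $E$, the norms $\|w\|_{p}$,
$\|x^{2}w\|_{p}$ and $\|g(w)\|_{p}$ are finite for all $p<\infty$, and
$$
E_{0}:=\{w\in E:\ x^{2}w\in E,\ g(w)\in E\}
$$
has full measure.

Let $\FC$ consist of the functions
$F(w)=f(\langle w,\varphi_{1}\rangle,\ldots,\langle w,\varphi_{l}\rangle)$ with
$f\in C_{b}^{\infty}(\R^{l})$ and $\varphi_{i}\in C_{0}^{\infty}$. They are bounded
and Lipschitz on $E$, and they are dense in $L^{p}(\mu)$ for $1\leq p<\infty$.
Put $D_{H}F:=\sum_{i}\partial_{i}f\,\varphi_{i}$ and
\begin{align}
\beta_{\varphi}(w)&:=\langle w,\Delta\varphi\rangle-\langle g(w),\varphi\rangle,
\nonumber\\
{\cal L}_{0}F&:=\frac12\sum_{i,j}\langle\varphi_{i},\varphi_{j}\rangle\,
\partial_{i}\partial_{j}f+\frac12\sum_{i}\beta_{\varphi_{i}}\,\partial_{i}f,
\label{L0}
\end{align}
where the derivatives of $f$ are evaluated at $(\langle w,\varphi_{i}\rangle)_{i}$.
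With $\|\varphi\|_{*}:=\|\varphi\|_{E^{*}}+\|\Delta\varphi\|_{E^{*}}$ we have
\begin{equation}
|\beta_{\varphi}(w)|\leq\big(\|w\|_{E}+\|g(w)\|_{E}\big)\|\varphi\|_{*},
\qquad w\in E_{0}.
\label{beta}
\end{equation}
Hence $\beta_{\varphi}$ and ${\cal L}_{0}F$ lie in $L^{p}(\mu)$ for every $p<\infty$.

\begin{pr}\label{IbP}
The support of $\mu$ is $E$. For $F,G\in\FC$ and $\varphi\in C_{0}^{\infty}$,
\begin{align}
\int(D_{H}G,\varphi)_{H}\,d\mu&=-\int G\beta_{\varphi}\,d\mu,\label{ibp1}\\
{\cal E}(F,G):=\frac12\int(D_{H}F,D_{H}G)_{H}\,d\mu&=-\int G\,{\cal L}_{0}F\,d\mu.
\label{ibp2}
\end{align}
\end{pr}

Consequently $({\cal E},\FC)$ is closable, and its closure
$({\cal E},{\cal D(E)})$ is a Dirichlet form. Capacity and the term
``quasi-every'' (q.e.) refer to this form \cite{MR}. Its semigroup $\{P_{t}\}$ is
symmetric and Markovian, so it acts as a contraction $C_{0}$-semigroup on each
$L^{p}(\mu)$, $1\leq p<\infty$. The generator in $L^{p}(\mu)$ extends
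${\cal L}_{0}$, because $P_{t}F-F=\int_{0}^{t}P_{s}{\cal L}_{0}F\,ds$ and
${\cal L}_{0}F\in L^{p}(\mu)$.

The associated SPDE is
\begin{equation}
dX_{t}=\frac12\big\{\Delta X_{t}-g(X_{t})\big\}dt+dB_{t},\qquad X_{0}=w\in E.
\label{SPDE}
\end{equation}
Here $B$ is an $H$-cylindrical Brownian motion on a filtered probability space
satisfying the usual conditions. That is, $\langle B_{t},\varphi\rangle$ is linear
in $\varphi\in H$ up to null sets, and for each $\varphi$ it is an
$\{{\cal F}_{t}\}$-Brownian motion with variance $t\|\varphi\|_{H}^{2}$.
A {\it solution} of (\ref{SPDE}) is an adapted process $X$ with paths in
$C([0,\infty),E)$ such that, for every $\varphi\in C_{0}^{\infty}$, almost surely
\begin{equation}
\langle X_{t},\varphi\rangle=\langle w,\varphi\rangle+\langle B_{t},\varphi\rangle
+\frac12\int_{0}^{t}\big\{\langle X_{s},\Delta\varphi\rangle
-\langle g(X_{s}),\varphi\rangle\big\}ds,\quad t\geq 0.
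\label{weak}
\end{equation}
The integrals are required to converge absolutely, which means that
$g(X)\in L^{1}_{\rm loc}([0,\infty)\times\R)$ almost surely.

We can now state the two results, which are Theorems 2.7 and 2.8 in the arXiv
version of \cite{AKR}. Conditions {\bf (U1)}--{\bf (U3)} are assumed in both.

\begin{tm}\label{ES}
{\rm (1)} For each $1\leq p<\infty$, $\{P_{t}\}$ is the only $C_{0}$-semigroup on
$L^{p}(\mu)$ whose generator extends $({\cal L}_{0},\FC)$. In particular,
$({\cal L}_{0},\FC)$ is essentially self-adjoint in $L^{2}(\mu)$.
\\
{\rm (2)} There is a diffusion
${\mathbb M}=(\Theta,{\cal F},\{{\cal F}_{t}\},\{X_{t}\},\{{\mathbb P}_{w}\}_{w\in E})$
on $E$ such that, for bounded Borel $F$ and $t>0$,
\begin{equation}
P_{t}F(w)={\mathbb E}_{w}[F(X_{t})]\qquad\mbox{for $\mu$-a.e. }w.
\label{transition}
\end{equation}
For q.e.\ $w$, the process $X$ solves {\rm(\ref{SPDE})} under ${\mathbb P}_{w}$ for
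some $H$-cylindrical Brownian motion. Every diffusion on $E$ with this last
property has the same law as ${\mathbb M}$ for q.e.\ starting point.
\end{tm}

\begin{tm}\label{ES2}
There is a set $S\subset E$ of capacity zero with the following property. For every
$w\in E\setminus S$ and every $H$-cylindrical Brownian motion $B$, equation
{\rm(\ref{SPDE})} has exactly one solution, up to indistinguishability. This solution
is adapted to the completed filtration of $B$, and its law is that of $X$ under
${\mathbb P}_{w}$.
\end{tm}

\begin{re}
{\rm In \cite{AKR}, uniqueness of ${\mathbb M}$ is stated among diffusions whose
transition operators are bounded on $L^{p}(\mu)$ locally uniformly in $t$.
By (\ref{transition}), ${\mathbb M}$ belongs to this class, and we do not need to
assume that its competitors do. Also, the proof of pathwise uniqueness in
\cite{AKR} treats solutions with $\int_{0}^{T}\|g(X_{s})\|_{E}\,ds<\infty$, whereas
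we use only local integrability of $g(X)$.}
\end{re}

\section{Proof of the Main Results}

{\bf Proof of Proposition \ref{IbP}:}
Fix $\varphi\in C_{0}^{\infty}$. For continuous $w$ and $s\in\R$, put
$$
\Lambda_{s}(w):=\exp\Big\{\int_{\R}\big(U(w)-U(w+s\varphi)\big)dx
+s\langle w,\Delta\varphi\rangle-\frac{s^{2}}{2}\|\varphi'\|_{H}^{2}\Big\}.
$$
The Cameron--Martin formula, applied in (\ref{Gibbs}) for all large $T$, gives
\begin{equation}
\int G(w-s\varphi)\,\mu(dw)=\int G\Lambda_{s}\,d\mu
\label{quasi}
\end{equation}
for measurable $G\geq 0$. So the support of $\mu$ is invariant under translation by
the dense subspace $C_{0}^{\infty}$, and it equals $E$.

Since $\partial_{0}V$ is a subgradient,
$U(z+s\xi)-U(z)=\int_{0}^{s}(g(z+\tau\xi),\xi)\,d\tau$. Hence
$\Lambda_{s}(w)-1=\int_{0}^{s}\beta_{\varphi}(w+\tau\varphi)\Lambda_{\tau}(w)\,d\tau$.
By (\ref{quasi}), the integrand has $L^{1}(\mu)$-norm $\|\beta_{\varphi}\|_{1}$ for
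every $\tau$. Thus Fubini's theorem and (\ref{quasi}) yield, for $G\in\FC$,
$$
\int\big(G(w-s\varphi)-G(w)\big)\mu(dw)
=\int_{0}^{s}d\tau\int G(w-\tau\varphi)\beta_{\varphi}(w)\,\mu(dw).
$$
Differentiating at $s=0$ gives (\ref{ibp1}). To get (\ref{ibp2}), apply (\ref{ibp1})
to $G\,\partial_{i}f$ and $\varphi_{i}$, and sum over $i$.
\qed
\vspace{2mm}

We prepare three lemmas. Let ${\cal T}$ be the space of smooth
$\varphi:\R\to\R^{d}$ with $\varphi,\varphi',\Delta\varphi\in E^{*}$. Choose
$\zeta\in C_{0}^{\infty}(\R,[0,1])$ equal to $1$ near $0$, and put
$\zeta_{n}(x):=\zeta(x/n)$. Then
\begin{equation}
\|\zeta_{n}\varphi-\varphi\|_{*}\to 0\quad\mbox{as }n\to\infty,\qquad
\varphi\in{\cal T}.
\label{cutoff}
\end{equation}
The bound (\ref{beta}) holds for all $\varphi\in{\cal T}$. From now on,
$c:=r^{2}-K_{1}/2$.

The first lemma is the main step. It says that, up to a small error, the drift of
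(\ref{SPDE}) is finite dimensional, with a one-sided Lipschitz constant that does
not depend on the error.

\begin{lm}\label{Galerkin}
Let $2\leq p<\infty$ and $\delta>0$. There exist a finite dimensional subspace
$N\subset E$ with $\rho N\subset{\cal T}$, a Lipschitz map $a:N\to N$ and a Borel map
$R:E\to E$ such that, with $\Pi$ the orthogonal projection of $E$ onto $N$,
\begin{align}
&(a(y)-a(\tilde y),y-\tilde y)_{E}\leq c\|y-\tilde y\|_{E}^{2},
&& y,\tilde y\in N,\label{one-sided}\\
&\tfrac12\beta_{\rho y}(w)=(a(\Pi w)+R(w),y)_{E},
&& y\in N,\ w\in E_{0},\label{drift}\\
&\|w-\Pi w\|_{p}+\|R\|_{p}\leq\delta.\label{small}
\end{align}
\end{lm}
{\bf Proof:}
For $m\in{\mathbb N}$, let $v_{m}:=m\big(I-(I+m^{-1}\partial V)^{-1}\big)$ be the
Yosida approximation of $\partial V$. It is monotone and Lipschitz,
$|v_{m}|\leq|\partial_{0}V|$, and $v_{m}\to\partial_{0}V$ pointwise
\cite[Proposition 2.6]{Br}. So $g_{m}(z):=K_{1}z+v_{m}(z)$ is Lipschitz and satisfies
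(\ref{monotone}). By dominated convergence and (\ref{moment}),
$\|g_{m}(w)-g(w)\|_{p}\to 0$.

For $\varepsilon>0$ and $n\in{\mathbb N}$, put $A:=\Delta-\varepsilon^{2}x^{2}$ and
$$
{\cal K}:=\big\{q(x)e^{-\varepsilon x^{2}/2}:\ q\mbox{ an $\R^{d}$-valued polynomial
of degree at most }n\big\}\subset{\cal T}.
$$
Since $A(qe^{-\varepsilon x^{2}/2})=(q''-2\varepsilon xq'-\varepsilon q)
e^{-\varepsilon x^{2}/2}$, we have $A{\cal K}\subset{\cal K}$. Define
$$
N:=\rho^{-1}{\cal K},\qquad a(y):=\tfrac12\Pi\big(Ay-g_{m}(y)\big),
$$
$$
R(w):=\tfrac12\big(\varepsilon^{2}x^{2}w+g_{m}(\Pi w)-g(w)\big)
\quad\mbox{for }w\in E_{0},
$$
and $R:=0$ outside $E_{0}$. The map $a$ is Lipschitz because $N$ is finite
dimensional and $g_{m}$ is Lipschitz.

Elements of $N$ and their derivatives have Gaussian decay. Integrating by parts and
using (\ref{weight}), we get for $y\in N$
$$
(Ay,y)_{E}=-\|y'\|_{E}^{2}-\varepsilon^{2}\|xy\|_{E}^{2}
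+\frac12\int_{\R}|y|^{2}\Delta\rho\,dx\leq 2r^{2}\|y\|_{E}^{2}.
$$
As $\Pi$ is orthogonal in $E$, this and (\ref{monotone}) for $g_{m}$ give
(\ref{one-sided}).

Next, $\langle w-\Pi w,\psi\rangle=(w-\Pi w,\rho^{-1}\psi)_{E}=0$ for all
$\psi\in{\cal K}$. If $y\in N$, then $\varphi:=\rho y$ and $A\varphi$ both lie in
${\cal K}$. Therefore
$$
\langle w,\Delta\varphi\rangle-\varepsilon^{2}\langle x^{2}w,\varphi\rangle
=\langle w,A\varphi\rangle=\langle\Pi w,A\varphi\rangle
=\langle A\Pi w,\varphi\rangle=(A\Pi w,y)_{E},
$$
and (\ref{drift}) follows.

Finally,
$$
2\|R\|_{p}\leq\varepsilon^{2}\|x^{2}w\|_{p}+\|g_{m}(w)-g(w)\|_{p}
+\Lip(g_{m})\|w-\Pi w\|_{p}.
$$
Fix $\varepsilon$ and $m$ so that the first two terms on the right are at most
$\delta/2$ each. To obtain (\ref{small}), it remains to see that
$\|w-\Pi w\|_{p}\to 0$ as $n\to\infty$. The spaces $N$ increase with $n$. If $w\in E$
is orthogonal to all of them, then $we^{-\varepsilon x^{2}/4}\in H$ is orthogonal in
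$H$ to every $qe^{-\varepsilon x^{2}/4}$, so $w=0$ by completeness of the Hermite
functions. Hence $\Pi w\to w$ for every $w\in E$, and dominated convergence applies.
\qed
\vspace{2mm}

The second lemma solves the finite dimensional resolvent equation approximately,
which is all that we need.

\begin{lm}\label{finite}
Let $a:\R^{l}\to\R^{l}$ be Lipschitz with
$(a(y)-a(\tilde y),y-\tilde y)\leq c|y-\tilde y|^{2}$, let $Q$ be a symmetric
nonnegative definite matrix, and put
$L:=\frac12\sum_{i,j}Q_{ij}\partial_{i}\partial_{j}+(a,\nabla)$.
For $\lambda>\max(c,0)$, $\delta>0$ and a bounded Lipschitz function $F$ on $\R^{l}$,
there is $f\in C_{b}^{\infty}(\R^{l})$ with
$$
\sup|\lambda f-Lf-F|\leq\delta,\qquad
\sup|\nabla f|\leq\frac{\Lip(F)}{\lambda-c}.
$$
\end{lm}
{\bf Proof:}
Let $W$ be a Brownian motion with covariance $Q$, let $Y^{y}$ solve
$Y_{t}^{y}=y+\int_{0}^{t}a(Y_{s}^{y})\,ds+W_{t}$, and put
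$T_{t}F(y):={\mathbb E}[F(Y_{t}^{y})]$. The noise cancels in the difference of two
solutions. Hence Gronwall's inequality, and then the equation itself, give
\begin{equation}
|Y_{t}^{y-z}-Y_{t}^{y}|\leq e^{ct}|z|,\qquad
|Y_{t}^{y-z}-(Y_{t}^{y}-z)|\leq te^{|c|t}\Lip(a)|z|.
\label{flow}
\end{equation}
By the first bound, the bounded function $u:=\int_{0}^{\infty}e^{-\lambda t}T_{t}F\,dt$
satisfies $\Lip(u)\leq\Lip(F)/(\lambda-c)$. Let $\eta$ be a smooth probability density
supported in $\{|z|\leq\sigma\}$, and put $f:=u*\eta$. Then $f\in C_{b}^{\infty}$ and
$|\nabla f|\leq\Lip(u)$. By the second bound in (\ref{flow}),
\begin{align}
|(T_{t}u)*\eta-T_{t}f|(y)
&\leq\int{\mathbb E}\big|u(Y_{t}^{y-z})-u(Y_{t}^{y}-z)\big|\,\eta(z)\,dz\nonumber\\
&\leq te^{|c|t}\Lip(a)\Lip(u)\,\sigma.
\label{commutator}
\end{align}
Now let $t\searrow 0$. From
$T_{t}u=e^{\lambda t}(u-\int_{0}^{t}e^{-\lambda s}T_{s}F\,ds)$ we see that
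$(T_{t}u-u)/t\to\lambda u-F$ pointwise and boundedly. Thus
$((T_{t}u)*\eta-f)/t\to\lambda f-F*\eta$. By It\^o's formula,
$(T_{t}f-f)/t\to Lf$ pointwise. Dividing (\ref{commutator}) by $t$, we obtain
$$
|\lambda f-Lf-F*\eta|\leq\Lip(a)\Lip(u)\,\sigma.
$$
Since $|F*\eta-F|\leq\Lip(F)\sigma$, it suffices to take $\sigma$ small.
\qed
\vspace{2mm}

The third lemma is pathwise uniqueness.

\begin{lm}\label{Kato}
Two solutions $X,\widetilde X$ of {\rm(\ref{SPDE})} with the same $B$ and the same
$w\in E$ are indistinguishable.
\end{lm}
{\bf Proof:}
Put $Z:=X-\widetilde X$ and $h:=\frac12(g(\widetilde X)-g(X))$. Outside a single null
set, $h\in L^{1}_{\rm loc}([0,\infty)\times\R)$ and
$$
\langle Z_{t},\varphi\rangle=\int_{0}^{t}\big\{\tfrac12\langle Z_{s},\Delta\varphi\rangle
+\langle h_{s},\varphi\rangle\big\}ds
\qquad\mbox{for all }t\geq 0,\ \varphi\in C_{0}^{\infty},
$$
because it suffices to check countably many $\varphi$. Fix such a sample point.
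Mollifying in $x$ at scale $\sigma$, we get
$Z_{t}^{\sigma}=\int_{0}^{t}(\frac12\Delta Z_{s}^{\sigma}+h_{s}^{\sigma})\,ds$ for
every $x$. For $\theta>0$, the function $j(z):=\sqrt{\theta^{2}+|z|^{2}}-\theta$ is
convex, so $(\nabla j(Z^{\sigma}),\Delta Z^{\sigma})\leq\Delta j(Z^{\sigma})$. Hence,
for $0\leq\psi\in C_{0}^{\infty}(\R,\R)$,
$$
\int_{\R}j(Z_{t}^{\sigma})\psi\,dx\leq\int_{0}^{t}\!\int_{\R}
\Big\{\tfrac12 j(Z_{s}^{\sigma})\Delta\psi
+\big(\nabla j(Z_{s}^{\sigma}),h_{s}^{\sigma}\big)\psi\Big\}dx\,ds.
$$
We may let $\sigma\to 0$, since $\nabla j$ is bounded and continuous and the
mollifications converge in $L^{1}_{\rm loc}$. By (\ref{monotone}),
$(\nabla j(Z),h)\leq\frac12|K_{1}||Z|$. Letting $\theta\to 0$, we find
$$
\int_{\R}|Z_{t}|\psi\,dx\leq\frac12\int_{0}^{t}\!\int_{\R}
|Z_{s}|\big(\Delta\psi+|K_{1}|\psi\big)dx\,ds.
$$
Take $\psi=\zeta_{n}\rho$. By (\ref{weight}), $\Delta\psi+|K_{1}|\psi\leq C\rho$
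uniformly in $n$. So $b(t):=\int|Z_{t}|\rho\,dx$ satisfies
$b(t)\leq C\int_{0}^{t}b(s)\,ds$. It is finite and continuous because
$Z\in C([0,\infty),E)$ and $\rho$ is integrable. Hence $b=0$.
\qed
\vspace{2mm}

\noindent
{\bf Proof of Theorem \ref{ES} (1):}
Let $\Lbar$ be the closure of ${\cal L}_{0}$ in $L^{p}(\mu)$. It is a restriction of
the generator of the contraction semigroup $\{P_{t}\}$, so $\lambda-\Lbar$ has closed
range for every $\lambda>0$. By (\ref{beta}), (\ref{cutoff}) and dominated
convergence, the cylinder functions built from $f\in C_{b}^{\infty}$ and
$\varphi_{i}\in{\cal T}$ belong to the domain of $\Lbar$, and $\Lbar$ acts on them by
(\ref{L0}).

Let $\lambda>\max(c,0)$, $F\in\FC$ and $\delta>0$. Take $N,a,R$ from
Lemma \ref{Galerkin} with exponent $\max(p,2)$. Identify $N$ with $\R^{l}$ through an
$E$-orthonormal basis $e_{1},\ldots,e_{l}$. The coordinates of $\Pi w$ are then
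$\langle w,\rho e_{i}\rangle$, and $\rho e_{i}\in{\cal T}$. Apply Lemma \ref{finite}
to $F|_{N}$ with $Q_{ij}:=\langle\rho e_{i},\rho e_{j}\rangle$, and put
$G:=f\circ\Pi$. By (\ref{L0}) and (\ref{drift}),
$$
\Lbar G(w)=(Lf)(\Pi w)+\big(R(w),\nabla f(\Pi w)\big)_{E}\qquad\mu\mbox{-a.e.}
$$
Therefore
\begin{align*}
\|(\lambda-\Lbar)G-F\|_{p}
&\leq\delta+\Lip(F)\|w-\Pi w\|_{p}+\frac{\Lip(F)}{\lambda-c}\|R\|_{p}\\
&\leq\Big(1+\Lip(F)+\frac{\Lip(F)}{\lambda-c}\Big)\delta,
\end{align*}
where $\Lip(F)$ is the Lipschitz constant of $F$ on $E$. As $\delta$ is arbitrary and
$\FC$ is dense, $\lambda-\Lbar$ is onto.

Now let ${\cal A}$ be any generator of a $C_{0}$-semigroup which extends
${\cal L}_{0}$. It is closed, so it extends $\Lbar$. For large $\lambda$, the
injective operator $\lambda-{\cal A}$ extends the surjective operator
$\lambda-\Lbar$. Hence ${\cal A}=\Lbar$.
\qed
\vspace{2mm}

For the remaining assertions we quote three facts from the general theory of
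Dirichlet forms. They hold for any closable gradient form on the cylinder functions
over $E^{*}$, with respect to a probability measure of full support on $E$. They
apply here because $C_{0}^{\infty}$ is dense in $E^{*}$, so that these cylinder
functions belong to ${\cal D(E)}$ and satisfy (\ref{ibp1}).
\begin{itemize}
\item[(D1)] There is a conservative diffusion ${\mathbb M}$ on $E$ properly associated
with $({\cal E},{\cal D(E)})$. In particular, (\ref{transition}) holds.
See \cite[Chapters IV and V]{MR}.
\item[(D2)] If $\Gamma:E\to[0,\infty]$ is Borel and belongs to $L^{2}(\mu)$, then for
q.e.\ $w$ we have ${\mathbb P}_{w}$-a.s.\ $\int_{0}^{T}\Gamma(X_{s})\,ds<\infty$ for
all $T$. See \cite[Lemma 4.2]{AR}.
\item[(D3)] If $\varphi\in E^{*}$ satisfies (\ref{ibp1}) and
$\langle\cdot,\varphi\rangle,\beta_{\varphi}\in L^{2}(\mu)$, then for q.e.\ $w$,
$$
M_{t}^{\varphi}:=\langle X_{t}-w,\varphi\rangle
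-\frac12\int_{0}^{t}\beta_{\varphi}(X_{s})\,ds
$$
is an $\{{\cal F}_{t}\}$-Brownian motion with variance $t\|\varphi\|_{H}^{2}$ under
${\mathbb P}_{w}$. See \cite[Theorem 5.3]{AR}.
\end{itemize}

\noindent
{\bf Proof of Theorem \ref{ES} (2), existence:}
Take ${\mathbb M}$ from (D1). For $k\in{\mathbb N}$, let $N_{k},\Pi_{k},a_{k},R_{k}$ be
given by Lemma \ref{Galerkin} with $p=2$ and $\delta=2^{-k}$. The function
$$
\Gamma(w):=\|w\|_{E}+\|g(w)\|_{E}+\sum_{k}\|R_{k}(w)\|_{E}\quad\mbox{on }E_{0},
\qquad\Gamma:=\infty\quad\mbox{outside }E_{0},
$$
belongs to $L^{2}(\mu)$. By (\ref{cutoff}) and separability of $E^{*}$, there is a
countable set $D\subset C_{0}^{\infty}$ which is $\|\cdot\|_{*}$-dense in ${\cal T}$.
Let $S$ be the union of the exceptional sets in (D2) for $\Gamma$ and in (D3) for all
$\varphi\in D$. It has capacity zero.

Let $w\notin S$. By (\ref{beta}) and (D2), ${\mathbb P}_{w}$-a.s.\ the process
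$M^{\varphi}$ is defined for all $\varphi\in{\cal T}$, is linear in $\varphi$, and is
$\|\cdot\|_{*}$-continuous in $\varphi$, locally uniformly in $t$. Hence $M^{\varphi}$
is an $\{{\cal F}_{t}\}$-Brownian motion with variance $t\|\varphi\|_{H}^{2}$ for every
$\varphi\in{\cal T}$. So $\langle B_{t},\varphi\rangle:=M_{t}^{\varphi}$ extends by
isometry to an $H$-cylindrical Brownian motion. With this $B$, the process $X$
satisfies (\ref{weak}), even for all $\varphi\in{\cal T}$.
\qed
\vspace{2mm}

\noindent
{\bf Proof of Theorem \ref{ES2}:}
Uniqueness is Lemma \ref{Kato}. For existence, keep the notation above and fix
$w\notin S$. Let $\{e_{i}^{k}\}_{i}$ be an $E$-orthonormal basis of $N_{k}$. Given any
$H$-cylindrical Brownian motion $B$, let $Y^{k}$ be the $N_{k}$-valued solution of
\begin{equation}
Y_{t}^{k}=\Pi_{k}w+\int_{0}^{t}a_{k}(Y_{s}^{k})\,ds
+\sum_{i}\langle B_{t},\rho e_{i}^{k}\rangle e_{i}^{k}.
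\label{SDE}
\end{equation}
As $a_{k}$ is Lipschitz, $Y^{k}$ is a continuous, non-anticipating function of the
finitely many paths $\langle B,\rho e_{i}^{k}\rangle$.

First let $B$ be the Brownian motion just constructed under ${\mathbb P}_{w}$. By
(\ref{weak}) with $\varphi=\rho e_{i}^{k}$ and by (\ref{drift}), the process
$\Pi_{k}X$ satisfies (\ref{SDE}) with the additional term
$\int_{0}^{t}\Pi_{k}R_{k}(X_{s})\,ds$. The noise cancels in $\Pi_{k}X-Y^{k}$, so
(\ref{one-sided}) and Gronwall's inequality give
$$
\sup_{t\leq T}\|\Pi_{k}X_{t}-Y_{t}^{k}\|_{E}
\leq e^{|c|T}\int_{0}^{T}\|R_{k}(X_{s})\|_{E}\,ds.
$$
The right-hand side is a.s.\ summable in $k$ by (D2), so it tends to zero.
By (\ref{small}), the contractions $\Pi_{k}$ converge to the identity $\mu$-a.e., hence
on a dense subset of $E$. They therefore converge uniformly on compact sets, and in
particular on $\{X_{t}:t\leq T\}$. Thus
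$$
Y^{k}\to X\quad\mbox{in }C([0,\infty),E),\qquad{\mathbb P}_{w}\mbox{-a.s.}
$$

Now let $B$ be arbitrary. For each $\varphi\in C_{0}^{\infty}$, the joint law of
$(Y^{k})_{k\in{\mathbb N}}$ and $\langle B,\varphi\rangle$ is the same for all choices
of $B$. Hence $Y^{k}$ again converges a.s.\ in $C([0,\infty),E)$. Its limit
$\widehat X$ is adapted to the completed filtration of $B$, and
$(\widehat X,\langle B,\varphi\rangle)$ has the same law as the corresponding pair
under ${\mathbb P}_{w}$. In particular $g(\widehat X)$ is a.s.\ locally integrable and
$\widehat X$ satisfies (\ref{weak}).
\qed
\vspace{2mm}

\noindent
{\bf Proof of Theorem \ref{ES} (2), uniqueness:}
Suppose that another diffusion solves (\ref{SPDE}) for all starting points outside a
set $S'$ of capacity zero. For $w\notin S\cup S'$, Theorem \ref{ES2} applied to its
driving Brownian motion shows that its law is that of $X$ under ${\mathbb P}_{w}$.
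\qed

\end{document}
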